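# Radiation condition and limiting absorption at the interface of two crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-harmonic acoustic, electromagnetic and elastic waves in all of $\mathbb R^d$. The medium consists of two periodic half-spaces that are commensurate along their interface, a periodic layer between them, and a compact defect. The coefficients need only be bounded and measurable. We assume that neither equifrequency surface contains a straight line normal to the interface, and we verify this at all nonzero frequencies for standard classes of crystals. We formulate a radiation condition and prove existence, uniqueness, the limiting absorption principle, and a far-field expansion into outgoing Bloch waves and interface modes. These hold outside a discrete set of thresholds and the frequencies of modes trapped by the defect.

## 1. Introduction

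### 1.1 The problem and previous results

Lamacz and Schweizer [LS] asked how to prescribe a radiation condition in a periodic medium, and how waves are transmitted into a photonic crystal. They treated a scalar equation in a strip with periodic boundary conditions, at frequencies below the second band. They proved a weak form of uniqueness and conjectured existence. The best results known to me fall into three groups.

* **Closed waveguides.** Existence, uniqueness and limiting absorption are known for periodic waveguides, half-waveguides and their junctions, under non-degeneracy assumptions [H, FJ, FJL, S]. Maxwell's equations are treated in [KS].
* **Open structures with homogeneous exterior.** There are results for stratified media [We], waveguide networks [EM], the impedance half-space [Wa], and open waveguides periodic in one direction [KL, Ki].
* **Crystals without interface.** Gérard [G] continued the resolvent analytically, and Gérard and Nier [GN] developed Mourre theory. Asymptotics and $L^p$ estimates are known under hypotheses on the equifrequency surface [MT, Ma]. Lescarret [Le] gave a radiation condition with uniqueness for scalar waves in the plane, under genericity assumptions.

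Time-dependent scattering by a half-crystal goes back to [DS]. None of these works solves the fixed-frequency problem for a localized source or a beam at the surface of a crystal. Amenoagbadji, Fliss and Joly [AFJ, §1] note that no radiation condition is known there, and say of limiting absorption that "there is no complete answer for transmission problems between periodic half-spaces".

The difficulty is that one must integrate waveguide problems over all tangential wave numbers, and some of these problems are singular. Waves graze the interface, guided modes appear, and leaky modes can have arbitrarily long lifetimes. We solve the problem for commensurate interfaces without excluding any of these phenomena.

### 1.2 Setting

Let $d\ge2$, $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$ and $D=-i\nabla$. Let $L=L(D)=\sum_jL_jD_j$, where the $L_j$ are constant Hermitian matrices and $L(\xi)$ has the same rank for all real $\xi\ne0$. A *medium* is a measurable Hermitian matrix function $M$ that is bounded and uniformly positive. We study
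$$(L-\omega M)u=f\quad\text{in }\mathbb R^d,\qquad u\in L^2_{\rm loc}.\tag{1.1}$$
This includes the following equations.

* **Helmholtz.** Take $u=(u_0,v)$, $Lu=(D\cdot v,Du_0)$ and $M=\operatorname{diag}(\rho,a^{-1})$. The homogeneous equation is $-\nabla\cdot a\nabla u_0=\omega^2\rho u_0$.
* **Maxwell.** Take $u=(E,H)$, $Lu=(i\operatorname{curl}H,-i\operatorname{curl}E)$ and $M=\operatorname{diag}(\varepsilon,\mu)$.
* **Linear elasticity,** in velocity–stress form.

Fix a lattice $\Lambda$ of rank $d-1$ in $\{t=0\}$. A *junction* is a $\Lambda$-periodic medium $M^0$ that equals $M_\pm$ for $\pm t>t_0>0$. Here $M_\pm$ is a medium periodic under a lattice $\Gamma_\pm=\Lambda\oplus\mathbb Z\gamma_\pm$, and $\gamma_\pm$ has $t$-component $\ell_\pm>0$. Throughout, $M$ is a medium equal to $M^0$ outside a bounded set.

Put $Z=\mathbb R^d/\Lambda$ and $\mathbb T_\pm=\mathbb R^d/\Gamma_\pm$. Fix smooth real functions $\theta_\pm(t)$, supported in $\pm t>t_0$ and equal to $1$ for $\pm t>t_0+1$.

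The *equifrequency surface* of $M_\pm$ is the set of $k\in\mathbb R^d$ for which $L(D+k)-\omega M_\pm$ has a kernel in $L^2(\mathbb T_\pm)$. Define
$$\Omega=\{\omega\in\mathbb R\setminus\{0\}:\ \text{neither surface contains a whole line }\mathbb R\times\{\kappa\}\}.$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A function $f$ is *rapidly decreasing* if $\langle x\rangle^Nf\in L^2$ for all $N$. A *source* is a rapidly decreasing function supported in some slab $|t|\le t_1$. We use the Agmon–Hörmander norm and seminorm [AH]
$$\|u\|_*^2=\sup_{R\ge1}\frac1R\int_{|x|<R}|u|^2,\qquad [u]_*^2=\limsup_{R\to\infty}\frac1R\int_{|x|<R}|u|^2 .$$

### 1.3 The radiation condition

Let $\tau$ denote time. A *bulk packet* on the side $\pm$ is a function
$$g(\tau,x)=\int e^{i(k\cdot x-\tau\lambda(k))}\varphi(k,x)\,dk,\qquad (L(D+k)-\lambda(k)M_\pm)\varphi(k)=0 .$$
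Here $\lambda$ is smooth and real on an open set $O\subset\mathbb R^d$, and $\varphi\in C_c^\infty(O;L^2(\mathbb T_\pm))$. The packet is *incoming* if $\pm\partial_{k_1}\lambda<0$ on $O$, and *outgoing* if $\pm\partial_{k_1}\lambda>0$ on $O$.

A *guided packet* is a function
$$g(\tau,x)=\int e^{i(\kappa\cdot y-\tau\lambda(\kappa))}\varphi(\kappa,x)\,d\kappa,\qquad (L(D+(0,\kappa))-\lambda(\kappa)M^0)\varphi(\kappa)=0 .$$
Here $\lambda$ is smooth and real, without critical points, on an open set $O\subset\mathbb R^{d-1}$, and $\varphi\in C_c^\infty(O;e^{-\delta|t|}L^2(Z))$ for some $\delta>0$. A guided packet arrives from infinity and leaves again, so it counts as both incoming and outgoing.

**Definition.** A function $u$ is *outgoing* if $\|u\|_*<\infty$ and
$$\langle M^0u,g(\tau)\rangle\to0\quad\text{as }\tau\to-\infty,\qquad\text{for every incoming packet }g.\tag{R}$$

Like the condition of [LS], this says that the far-away Bloch coefficients of incoming waves vanish, and it does not involve $\omega$.

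An *outgoing beam* of frequency $\omega$ is a function $\int_0^\infty e^{i\omega\tau}g(\tau)\,d\tau$, where $g$ is an outgoing packet. The integral converges in $L^2_{\rm loc}$ by (2.1) below.

### 1.4 Results

Write $R(z)=(L-zM)^{-1}$ and $R^0(z)=(L-zM^0)^{-1}$ for $\operatorname{Im}z>0$.

**Theorem 1.** *The set $\Omega$ is open. There is a set $\mathcal T\subset\Omega$, without accumulation points in $\Omega$ and independent of the defect $M-M^0$, with the following properties.*

**(a) Uniqueness.** *For $\omega\in\Omega\setminus\mathcal T$, the outgoing solutions of $(L-\omega M)u=0$ are exactly the $L^2$ solutions, and they form a finite-dimensional space. The set $\mathcal E$ of such $\omega$ for which this space is nonzero has no accumulation point in $\Omega\setminus\mathcal T$. If $M=M^0$, then $\mathcal E=\emptyset$.*

**(b) Existence and limiting absorption.** *Let $\omega\in\Omega\setminus(\mathcal T\cup\mathcal E)$ and let $f$ be a source. Then (1.1) has exactly one outgoing solution $u$. The functions $u_\eta=R(\omega+i\eta)f$ satisfy*
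$$\|u_\eta\|_*+\eta^{-1/2}\|\langle x\rangle^{-1}(u_\eta-u)\|\le C\|\langle x\rangle^df\|,\qquad0<\eta\le1.$$
*The constant depends on $f$ only through its slab and is locally uniform in $\omega$.*

**(c) Far field.** *For this solution there are finite sums $w_n$ of outgoing beams with $[u-w_n]_*\to0$.*

**(d) Continuation.** *The map $R(z):L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically across $\Omega\setminus\mathcal T$, with real poles only in $\mathcal E$.*

**Proposition 2.** *We have $\Omega=\mathbb R\setminus\{0\}$ if each of $M_\pm$ is of one of the following types:*

1. *a constant medium;*
2. *a Helmholtz medium with scalar $a\in C^1$ and $\rho\in L^\infty$;*
3. *a Maxwell medium with scalar $\varepsilon,\mu\in C^2$.*

*In cases 2 and 3 we assume that $d=2$ or that $\gamma_\pm$ is normal to the interface.*

This covers the media of [LS], in the whole plane and in every band. The layer and the defect need no regularity.

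**Corollary 3 (Snell's law).** *Let $\omega\in\Omega\setminus(\mathcal T\cup\mathcal E)$, let $g$ be an incoming bulk packet on the side $\pm$, and let $u_{\rm inc}=\int_{\mathbb R}e^{i\omega\tau}g(\tau)\,d\tau$. There is exactly one solution of $(L-\omega M)u=0$ for which $u-\theta_\pm u_{\rm inc}$ is outgoing. If $M=M^0$, then $u$ and its outgoing far field contain only those tangential wave numbers, modulo the dual lattice $\Lambda^*$, that occur in $g$.*

The growth bound and the rate $\eta^{1/2}$ in (b) are optimal already in free space. The theorem does not cover incommensurate interfaces, frequencies outside $\Omega$, or general sources in weighted spaces. The expansion (c) holds in mean square, not pointwise.

**Method.** The singular part of each waveguide resolvent is a subanalytic matrix function (§3). We show that, except at isolated frequencies, all its singularities move through wave-number space at bounded speed as $\omega$ varies, uniformly in the absorption (§4). An $\omega$-derivative therefore costs only one power of $x$. This gives a differential inequality of Mourre's type [Mou] without a conjugate operator (§5). Moving the integration variables with the frequency was Gérard's idea for perfect crystals [G].

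## 2. Preliminaries

On $\mathbb R^d$, $Z$ or $\mathbb T_\pm$, let $\mathcal D=\{u\in L^2:Lu\in L^2\}$. The operator $M^{-1}L$ with domain $\mathcal D$ is self-adjoint for $\langle M\cdot,\cdot\rangle$.

### Local compactness

The following is a form of compensated compactness [Mu].

**Lemma 4.** *Let $z\ne0$ and let $M$ be any medium. If $u_n\rightharpoonup0$ and $(L-zM)u_n\to0$ in $L^2_{\rm loc}$, then $u_n\to0$ in $L^2_{\rm loc}$.*

*Proof.* Let $N(\xi)$ be the orthogonal projection onto $\ker L(\xi)$, and let $N=N(D)$. Constant rank gives $|L(\xi)w|\ge c|\xi||(1-N(\xi))w|$. Differentiating $L(\xi)N(\xi)=0$ gives $NL_jN=0$.

For $\chi\in C_c^\infty$, the sequence $L(\chi u_n)$ is bounded, and the Fourier transforms of $\chi u_n$ tend to zero pointwise and boundedly. Hence $(1-N)\chi u_n\to0$ in $L^2$ for every such $\chi$. Put $v_n=\chi u_n$. Then
$$0=\langle Lv_n,Nv_n\rangle=z\langle Mv_n,Nv_n\rangle+\sum_j\langle L_j(D_j\chi)u_n,Nv_n\rangle+o(1).$$
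The sum tends to zero, since $(1-N)(D_j\chi)u_n\to0$ and $NL_jN=0$. Thus $\langle Mv_n,v_n\rangle\to0$. ∎

It follows that $L(D+k)-zM_\pm:\mathcal D(\mathbb T_\pm)\to L^2(\mathbb T_\pm)$ has closed range and finite-dimensional kernel for all $k\in\mathbb C^d$ and $z\neq0$. It is invertible for real $k$ and non-real $z$, so it is always Fredholm of index zero. Invertibility is an open condition, and $\kappa$ matters only modulo $\Lambda^*$. Hence $\Omega$ is open.

### Floquet transform

Put
$$\tilde h(\kappa)(x)=\sum_{m\in\Lambda}e^{-i\kappa\cdot(y+m)}h(t,y+m),\qquad \check\varphi=\int e^{i\kappa\cdot y}\varphi(\kappa)\,d\kappa .$$
Normalize $d\kappa$ so that a fundamental domain of $\Lambda^*$ has measure one. Over such a domain these maps are mutually inverse unitaries between $L^2(\mathbb R^d)$ and $L^2(d\kappa;L^2(Z))$. The operator $L-zM^0$ becomes
$$P(p)=L(D+(0,\kappa))-zM^0\quad\text{on }Z,\qquad p=(\kappa,z).$$
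We write $H(\kappa)=(M^0)^{-1}L(D+(0,\kappa))$.

### Packets

Let $\mathcal V$ be a bounded neighbourhood of the velocities $\nabla\lambda(\operatorname{supp}\varphi)$ of a packet. For a guided packet, regard these as vectors in $\{t=0\}$. Non-stationary phase on each unit cube, together with the exponential decay in $t$ of guided packets, gives
$$\|\langle x\rangle^Ng(\tau)\|_{L^2(\mathbb R^d\setminus\tau\mathcal V)}\le C_N\langle\tau\rangle^{-N}\qquad\text{for all }N.\tag{2.1}$$
Also $\|g(\tau)\|$ is bounded, by Plancherel's theorem.

Let $g$ be incoming or outgoing. Put $\theta=\theta_\pm$ for a bulk packet on the side $\pm$, and $\theta=1$ for a guided packet. By (2.1), the function $e(\tau)=[L,\theta]g(\tau)$ satisfies $\|\langle x\rangle^Ne(\tau)\|\le C_N\langle\tau\rangle^{-N}$. Similarly, $\langle f,\theta g(\tau)\rangle$ decays rapidly in $\tau$ for every source $f$. In (R) we may replace $g$ by $\theta g$.

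Suppose that $\|u\|_*<\infty$ and that $(L-zM^0)u=f$ is a source. Put $\alpha(\tau)=\langle M^0u,\theta g(\tau)\rangle$. Since $iM^0\partial_\tau(\theta g)=L(\theta g)-e$, we have
$$(e^{-iz\tau}\alpha)'=ie^{-iz\tau}\big(\langle f,\theta g\rangle-\langle u,e\rangle\big).\tag{2.2}$$

### Subanalytic sets

"Subanalytic" means globally subanalytic, that is, definable in $\mathbb R_{\rm an}$. For complex or matrix functions it refers to the real and imaginary parts of the entries. We use these standard facts [DM].

* The class contains semialgebraic functions and restrictions of analytic functions to compact boxes. It is closed under first-order definitions, in particular under limits in a parameter.
* Subanalytic sets have finite analytic cell decompositions and stratifications. In particular, a subanalytic null set in $\mathbb R$ is finite, and a subanalytic set with empty interior has lower-dimensional closure.
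* If a subanalytic subset of $\mathbb R^n\times\mathbb R$ has dimension at most $m$, then all but finitely many of its slices in $\mathbb R^n$ have dimension at most $m-1$. Negative dimension means empty.

We also use the following theorem of Parusiński [P] and Lion–Rolin [LR], in the form stated in [CM, §2].

**Preparation theorem.** *Let $\mathcal F$ be a finite family of real subanalytic functions of $(\xi,s)$ on a bounded subanalytic subset of $\mathbb R^n\times\mathbb R$. This set has a finite partition into graphs and cylinders $\{\xi\in B,\ b_1(\xi)<s<b_2(\xi)\}$, all subanalytic, with the following property. On each cylinder there is a function $\zeta(\xi)\notin(b_1(\xi),b_2(\xi))$ such that every $f\in\mathcal F$ has the form*
$$f=a_0(\xi)|s-\zeta|^{r_0}\,U\big(a_1(\xi)|s-\zeta|^{r_1},\dots,a_m(\xi)|s-\zeta|^{r_m}\big).\tag{2.3}$$
*Here $\zeta$ and the $a_i$ are subanalytic and the $r_i$ are rational. The arguments of $U$ are bounded, and $U$ is analytic and nonzero near the closure of their range.*

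## 3. Reduction of the waveguide problem to matrices

This section is a version with parameters of the classical theory of periodic cylinders [Ku, NP].

Fix a real point $p_0=(\kappa_0,\omega_0)$ with $\omega_0\in\Omega$. On $\mathbb T_\pm$ put $P_\pm(q,p)=L(D+(q,\kappa))-zM_\pm$. Call $q\in\mathbb C$ *singular* if this operator is not invertible. The singular set is $2\pi/\ell_\pm$-periodic. At $p_0$ it is discrete, by the analytic Fredholm theorem and the definition of $\Omega$.

Choose $\delta>0$ so that at $p_0$, for both signs, all singular $q$ with $|\operatorname{Im}q|\le\delta$ are real. Put
$$Y=e^{-\delta|t|}L^2(Z),\qquad X=\{v\in Y:Lv\in Y\}.$$

**Proposition 5.** *For $p$ in a complex neighbourhood of $p_0$ there are holomorphic families of:*

* *matrices $T_\pm$ with spectrum in $|\operatorname{Im}q|<\delta$, and injective maps $B_\pm:\mathbb C^{n_\pm}\to\mathcal D(\mathbb T_\pm)$, satisfying*
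$$P_\pm(q,p)B_\pm=L_1B_\pm(q-T_\pm);\tag{3.1}$$
* *maps $A:\Xi\to Y_0$, $b:Y\to Y_0$, $F:Y\to X$ and $V:\Xi\to X$, where $\Xi=\mathbb C^{n_0}\oplus\mathbb C^{n_+}\oplus\mathbb C^{n_-}$ and $\dim Y_0<\infty$.*

*Let $S_\pm(p)$ be the spectral subspace of $T_\pm$ for $\pm\operatorname{Im}q>0$, and let $S(p)=\mathbb C^{n_0}\oplus S_+\oplus S_-$. The following hold for $f\in Y$.*

1. *If $\xi=(c_0,c_+,c_-)$ solves $A\xi=bf$, then $P(p)u=f$ is solved by*
$$u=Ff+V\xi+\sum_\pm\theta_\pm B_\pm e^{itT_\pm}c_\pm.\tag{3.2}$$
2. *The map $\xi\mapsto u$ is a bijection from the solutions in $S(p)$ onto the solutions in $L^2(Z)$.*
3. *If $\kappa$ is real and $\operatorname{Im}z\ne0$, then $A:S(p)\to Y_0$ is bijective.*

*Proof.* In Steps 1–3 we treat the side $+$ and drop the sign. The other side is symmetric.

*Step 1: the matrices.* Choose a real $a$ that is not singular at $p_0$, and let $\mathcal R=[a,a+2\pi/\ell]+i[-\delta,\delta]$. For $p$ near $p_0$, no point of $\partial\mathcal R$ is singular. With $K=P(a,p)^{-1}L_1$ we have
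$$P(q,p)=P(a,p)\big(1+(q-a)K\big).$$
The singular points in $\mathcal R$ correspond to finitely many eigenvalues $-1/(q-a)$ of $K$, each of finite algebraic multiplicity. Their total Riesz projection is holomorphic in $p$.

Let $B$ be a holomorphic basis of its range. Write $KB=BK_0$ and put $T=a-K_0^{-1}$. Then (3.1) holds, and the spectrum of $T$ lies in the interior of $\mathcal R$. Moreover, for a suitable operator $C(p)$, the difference $P(q,p)^{-1}-B(q-T)^{-1}C$ is holomorphic for $q\in\mathcal R$. By (3.1), the functions $Be^{itT}c$ solve the homogeneous equation for $M_+$ on $Z$.

*Step 2: decay.* The vectors $c$ with $Be^{itT}c\in L^2(t>0)$ form a subspace containing $S_+$. Translation by $\gamma$ shows that it is invariant under $e^{i\ell T}$. It is therefore invariant under $T$, because $e^{i\ell q}$ is injective in the interior of $\mathcal R$. An eigenvector in this subspace gives a function $e^{iqt}Bc$ with $Bc\ne0$ periodic, so $\operatorname{Im}q>0$. Hence the subspace equals $S_+$. The same argument shows that $\theta_+Be^{itT}c\in Y$ only if $c=0$.

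*Step 3: asymptotics.* Use the transform $\hat h(q)=\sum_ne^{-iq(t+n\ell)}h(\cdot+n\gamma)$. There are no singular points on $\operatorname{Im}q=\pm\delta$. So the operator with medium $M_+$ is an isomorphism $e^{\mp\delta t}\mathcal D(Z)\to e^{\mp\delta t}L^2(Z)$, with inverse
$$h\mapsto\frac\ell{2\pi}\int_{[a,a+2\pi/\ell]\pm i\delta}e^{iqt}P(q,p)^{-1}\hat h(q)\,dq .$$
Let $u\in L^2(Z)$ and $P(p)u=f\in Y$. Apply both inverses to $h=\theta_+f+[L,\theta_+]u$. The lower integral is $\theta_+u$, and the upper one lies in $e^{-\delta t}\mathcal D$.

The integrand is periodic in $q$, so the difference of the integrals is a sum of residues in $\mathcal R$. Since $(e^{iqt}-e^{itT})(q-T)^{-1}$ is entire, this sum has the form $Be^{itT}c$. Treating both sides, we get
$$u=v+\sum_\pm\theta_\pm B_\pm e^{itT_\pm}c_\pm,\qquad v\in X.$$
By Step 2 this representation is unique, and a function of this form is in $L^2$ exactly when $c_\pm\in S_\pm$.

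*Step 4: reduction.* The equation now reads
$$\mathcal P(p)(v,c_+,c_-):=P(p)v+\sum_\pm[L,\theta_\pm]B_\pm e^{itT_\pm}c_\pm=f.$$
Suppose that $v_n\rightharpoonup0$ in $X$ and $P(p_0)v_n\to0$ in $Y$. Lemma 4 gives $v_n\to0$ locally, and the isomorphisms of Step 3 give $\theta_\pm v_n\to0$ in $X$. Hence $v_n\to0$ in $X$. Thus $P(p_0):X\to Y$, and with it $\mathcal P(p_0)$, has closed range and finite-dimensional kernel.

By Step 3, $\mathcal P(p)$ is onto for real $\kappa$ and non-real $z$. Stability of the index shows that $P(p_0)$ is Fredholm.

Write $X=X_0\oplus X_1$ and $Y=Y_0\oplus Y_1$, where $X_0\cong\mathbb C^{n_0}$ is the kernel and $Y_1$ the range of $P(p_0)$. Near $p_0$, solve the $Y_1$ component of the equation for the $X_1$ component of $v$. This gives $v=Ff+V\xi$. The remaining equation is $A\xi=bf$, where $b$ is the identity on $Y_0$. This proves 1 and 2. Part 3 follows because $P(p)$ is invertible in $L^2(Z)$ for those $p$. ∎

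For real $\kappa$ and $q$ we have $\|P_\pm(q,p)\varphi\|\ge c|\operatorname{Im}z|\|\varphi\|$. So (3.1) gives
$$\|(q-T_\pm(p))^{-1}\|\le C/|\operatorname{Im}z|.\tag{3.3}$$

**Patches.** A *patch* is a product $Q\times I$ of a small compact box of wave numbers $\kappa$ and a compact interval. We require that Proposition 5 holds near $Q\times(I+i[-\eta_0,\eta_0])$ for some $\eta_0>0$. Boxes are taken in coordinates adapted to $\Lambda^*$.

The subspace $S_\pm$ depends semialgebraically on the matrix $T_\pm$. Indeed, $c\in S_\pm$ if and only if $\prod_{j\le n_\pm}(T_\pm-q_j)c=0$ for some $q_j$ with $\pm\operatorname{Im}q_j>0$. Hence, over a patch, **$S(p)$ is subanalytic, and so is $(A|_{S(p)})^{-1}$ for $\operatorname{Im}z\neq0$.**

By compactness, each $\omega_0\in\Omega$ is interior to an interval $I$ that carries two finite families of patches $Q\times I$. The boxes of the first tile a fundamental domain of $\Lambda^*$. The interiors of the boxes of the second cover it. Fix a locally finite family of such intervals whose interiors cover $\Omega$.

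Sections 5, 6 and 8 each exclude finitely many frequencies per patch. **We define $\mathcal T$ as the set of all excluded frequencies.** It has no accumulation point in $\Omega$.

## 4. Moving subanalytic functions with the frequency

Let $\mathcal Q\subset\mathbb R^n$ be a bounded open box. A *motion* at $\omega_*$ consists of a disc $\Delta\subset\mathbb C$ centred at $\omega_*$, a number $\eta_*>0$, and a subanalytic family of bijections
$$\Phi_{\omega,\eta}:\mathcal Q\to\mathcal Q\qquad(\omega\in J:=\Delta\cap\mathbb R,\ 0<\eta<\eta_*),\qquad\Phi_{\omega_*,\eta}=\mathrm{id}.$$
We require a Jacobian $\mathcal J(\omega,\eta,k)>0$, equal to $1$ at $\omega_*$, such that $\int h\,dk=\int(h\circ\Phi_{\omega,\eta})\mathcal J\,dk$ for all integrable $h$. The bijections need not be continuous in $k$. We write $f^\Phi(\omega,\eta,k)=f(\omega,\eta,\Phi_{\omega,\eta}(k))$.

Call a function $h(\omega,\eta,k)$ *steady* if, for each $(\eta,k)$, it extends holomorphically to $\omega\in\Delta$ and
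$$|h(\omega,\eta,k)-h(\omega_*,\eta,k)|\le C|\omega-\omega_*|\,|h(\omega_*,\eta,k)|,$$
with $C$ independent of $(\eta,k)$.

**Lemma 6.** *Let $\mathcal F$ be a finite family of subanalytic functions on $I\times(0,\eta_0)\times\mathcal Q$. For all but finitely many $\omega_*\in I$, there is a motion for which $\mathcal J$ and all $f^\Phi$, $f\in\mathcal F$, are steady.*

*Proof.* We may assume that the functions are real. After shrinking $\Delta$, the following operations preserve steadiness:

* products, and real powers of positive functions;
* sums of nonnegative functions, with nonnegative coefficients depending on $(\eta,k)$;
* substitution of bounded steady functions into a function that is analytic and nonzero near the closure of their range.

A steady indicator function is independent of $\omega$. We use induction on $n$.

*The case $n=0$.* Prepare $\mathcal F$ in the variable $\eta$. Finitely many subanalytic functions of $\omega$ occur, counting the indicator functions of the bases. Outside a finite set of $\omega_*$, each is analytic near $\omega_*$ and is either identically zero there or nonzero at $\omega_*$. So each is steady.

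A single cylinder then contains $J\times(0,\eta_*)$ for small $J$ and $\eta_*$. The function $|\eta-\zeta(\omega)|$ is steady on it. Indeed, either $\zeta\equiv0$, or $\zeta(\omega_*)\ne0$ and we take $\eta_*<|\zeta(\omega_*)|/2$. Now apply (2.3).

*The inductive step.* Write $k=(k',s)$ and $\xi=(\omega,\eta,k')$, and prepare $\mathcal F$ in $s$. Let $\mathcal F'$ consist of the following functions of $\xi$, extended by zero off the relevant base:

* the indicator functions of all bases and of the sets $\{\zeta\le b_1\}$;
* the coefficients $a_i$, the widths $b_2-b_1$, and the distances $\operatorname{dist}(\zeta,[b_1,b_2])$;
* the values of the functions $f\in\mathcal F$ on the graphs.

Take a motion $\Phi'$ for $\mathcal F'$. The indicator functions are constant along it. So the fibres over $(\omega_*,\eta,k')$ and over $(\omega,\eta,\Phi'_{\omega,\eta}(k'))$ are partitioned by the same graphs and cylinders. Map each piece of the first fibre onto the corresponding piece of the second by an increasing affine map. This defines a motion $\Phi$.

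On a cylinder, its Jacobian is $\mathcal J'$ times the ratio of the new and old widths, which is steady. On the graphs, which are null sets, put $\mathcal J=\mathcal J'$. On a cylinder we have
$$|s-\zeta|=\operatorname{dist}(\zeta,[b_1,b_2])+\beta\,(b_2-b_1),$$
where $\beta\in(0,1)$ is constant along the motion. Hence $|s-\zeta|^\Phi$ is steady. By (2.3), so is $f^\Phi$. On the graphs $f^\Phi$ is steady by the choice of $\mathcal F'$. ∎

The next lemma lets us apply this to operator-valued functions.

**Lemma 7.** *Let $Y,\mathcal H$ be Hilbert spaces. Let $\Psi$ be holomorphic near a compact set $\mathcal C\subset\mathbb C^m$, with values in the bounded operators $Y\to\mathcal H$. There are finitely many matrix coefficients $c_l(w)=\langle\Psi(w)f_l,e_l\rangle$ such that $\|\Psi(w)\|\asymp\sum_l|c_l(w)|$ near $\mathcal C$.*

*Proof.* By compactness it suffices to work near one point $w_0$. The ring of holomorphic germs at $w_0$ is Noetherian. So finitely many matrix coefficients $c_l$ generate the same ideal as all of them. Therefore the closed sets
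$$\Big\{(f,e):|\langle\Psi(w)f,e\rangle|\le n\sum_l|c_l(w)|\ \text{ for }|w-w_0|<1/n\Big\},\qquad n\text{ large},$$
cover $Y\times\mathcal H$. By Baire's theorem, one has an interior point. Sesquilinearity then gives $\|\Psi(w)\|\le C\sum|c_l(w)|$ near $w_0$. The reverse inequality is trivial. ∎

## 5. Limiting absorption

In Sections 5–8 we take $M=M^0$.

**A second transform.** Let $\mathcal H=L^2(Z\cap\{0<t<\ell_+\})\oplus L^2(Z\cap\{-\ell_-<t<0\})$. For $v\in L^2(Z)$ put
$$(\mathcal Uv)(s)=(2\pi)^{-1/2}\sum_{n\ge0}e^{-ins}\big(v(\cdot+n\gamma_+),\,v(\cdot-n\gamma_-)\big)\in\mathcal H.$$
This is an isometry into $L^2((0,2\pi);\mathcal H)$. Write $k=(\kappa,s)$ and $h^\sharp(k)=(\mathcal U\tilde h(\kappa))(s)$. Derivatives in $\kappa$ and $s$ correspond to factors $y$ and $n$. So
$$\|h^\sharp\|_{L^2(dk)}+\|\nabla_kh^\sharp\|_{L^2(dk)}\le C\|\langle x\rangle h\|.\tag{5.1}$$
For a source $f$ put $n_f=\|\langle x\rangle^df\|$. Since $\sum_{m\in\Lambda}\langle m\rangle^{2-2d}<\infty$, we have
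$$\sup_{\kappa\in Q}\big(\|\tilde f(\kappa)\|_Y+\|\nabla_\kappa\tilde f(\kappa)\|_Y\big)\le Cn_f.\tag{5.2}$$

**Structure of the resolvent.** On a patch, define $G(\omega,\eta,k):Y\to\mathcal H$ by
$$G(\omega,\eta,k)f=\big(\mathcal UP(\kappa,z)^{-1}f\big)(s),\qquad z=\omega+i\eta.$$
Apply $\mathcal U$ to (3.2), with $\xi=(A|_S)^{-1}bf$. Elements of $Y$ give functions that are holomorphic in $s$ near the real axis. Replacing $\theta_\pm$ by $1_{\pm t>0}$ changes (3.2) only by such terms. The last terms of (3.2) then give geometric series with sums $(1-e^{-is}e^{\pm i\ell_\pm T_\pm})^{-1}c_\pm$. These inverse matrices exist by (3.3) and are subanalytic.

Thus $G=\sum_i\sigma_i\Psi_i(z,k)$ is a finite sum. The $\sigma_i$ are scalar subanalytic functions, and the operators $\Psi_i$ are holomorphic near the closure of the parameter set. Put
$$\sigma=\Big(1+\sum|\sigma_i|^2\Big)^{1/2},\qquad\phi=\big(z,k,(\sigma_i/\sigma)_i\big),\qquad\Psi(z,k,a)=\sum a_i\Psi_i(z,k).$$
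Then $G=\sigma\,\Psi\circ\phi$, where $\phi$ is bounded and subanalytic.

Lemma 7, applied on the closure of the range of $\phi$, gives coefficients $c_l$ and fixed vectors $f_l\in Y$ such that
$$\|G\|\le C\sum_l\|Gf_l\|\tag{5.3}$$
on the whole patch. The spectral theorem gives $\eta\int_{\mathbb R}\|P(\kappa,\omega+i\eta)^{-1}f_l\|^2d\omega\le C$. Hence
$$\int_I\int\|G(\omega,\eta,k)\|^2\,dk\,d\omega\le C/\eta.\tag{5.4}$$

**Removing the average over $\omega$.** Apply Lemma 6 to $\sigma$, the components of $\phi$, and the functions $c_l\circ\phi$. Exclude its finite set of frequencies, and fix any other $\omega_*\in\operatorname{int}I$.

For small $\Delta$, the extension of $\phi^\Phi$ stays in the neighbourhood given by Lemma 7. By the identity theorem, $c_l(\phi^\Phi)$ is the extension of $(c_l\circ\phi)^\Phi$. Therefore $G^\Phi$, $\Phi$ and $\mathcal J$ extend holomorphically to $\omega\in\Delta$, and
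$$\|G^\Phi(\omega,\eta,k)\|\asymp\|G(\omega_*,\eta,k)\|,\qquad|\Phi|\le C,\qquad\tfrac12\le|\mathcal J|\le2.\tag{5.5}$$
All constants are independent of $\eta<\eta_*$ and $k$.

By a change of variables, the integrals $\int\|G(\omega,\eta,k)\|^2dk$ for different $\omega\in J$ are comparable. So (5.4) improves to
$$\int\|G(\omega,\eta,k)\|^2\,dk\le C/\eta\qquad\text{for every }\omega\in J.\tag{5.6}$$
Summing over the boxes that tile a fundamental domain gives
$$\|R^0(\omega+i\eta)f\|\le C\eta^{-1/2}n_f.\tag{5.7}$$

**The differential inequality.** For compactly supported $h\in L^2$,
$$\langle R^0(\omega+i\eta)f,h\rangle=\sum_Q\int\big\langle G^\Phi\,(\tilde f\circ\Phi),\,h^\sharp\circ\Phi\big\rangle\,\mathcal J\,dk.\tag{5.8}$$
Halve $\Delta$. Cauchy's estimates and (5.5) give $\|\partial_\omega G^\Phi\|\le C\|G^\Phi\|$ and $|\partial_\omega\Phi|+|\partial_\omega\mathcal J|\le C$. Differentiate (5.8) and change variables back. By (5.1), (5.2) and (5.6),
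$$|\partial_\omega\langle R^0(\omega+i\eta)f,h\rangle|\le Cn_f\sum_Q\int\|G\|\big(\|h^\sharp\|+\|\nabla_kh^\sharp\|\big)dk\le C\eta^{-1/2}n_f\|\langle x\rangle h\|.$$
Since $\partial_\eta u_\eta=i\partial_\omega u_\eta$, this says
$$\|\langle x\rangle^{-1}\partial_\eta u_\eta\|\le C\eta^{-1/2}n_f.$$
The right side is integrable at $\eta=0$. So $u=R^0(\omega+i0)f:=\lim u_\eta$ exists in $\langle x\rangle L^2$. Setting $u_0=u$, we have
$$\|\langle x\rangle^{-1}(u_{\eta'}-u_\eta)\|\le C\eta^{1/2}n_f,\qquad0\le\eta'\le\eta.\tag{5.9}$$
Both (5.7) and (5.9) extend to $\eta\le1$ by the trivial resolvent bound.

If $\eta\ge1/R$, then (5.7) gives $\|u_\eta\|_{L^2(|x|<R)}\le CR^{1/2}n_f$. If $\eta<1/R$, the same bound follows by comparing $u_\eta$ with $u_{1/R}$ through (5.9). This proves the estimate in Theorem 1(b), and $\|u\|_*<\infty$.

**The limit is outgoing.** Let $g$ be incoming, and integrate (2.2) for $u_\eta$ from $-\infty$. There is no boundary term, because $u_\eta\in L^2$ and $|e^{-iz\tau}|=e^{\eta\tau}$. We obtain
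$$|\langle M^0u_\eta,\theta g(\tau)\rangle|\le\int_{-\infty}^\tau\big(|\langle f,\theta g\rangle|+\|\langle x\rangle^{-1}u_\eta\|\,\|\langle x\rangle e\|\big)\,d\tau'\le C_N\langle\tau\rangle^{-N}$$
for $\tau<0$, uniformly in $\eta$. Letting $\eta\to0$ gives (R).

**Continuation.** Let $f$ and $h$ be supported in a fixed ball. Then $\tilde f$ and $\overline{h^\sharp}$ extend to entire functions of $k$. By (5.5) and (5.6), the right side of (5.8) extends holomorphically to $\omega\in\Delta$, with bound $C\eta^{-1/2}\|f\|\|h\|$. Fix one $\eta<\eta_*$ smaller than the radius of $\Delta$. Then $R^0(z):L^2_{\rm comp}\to L^2_{\rm loc}$ extends holomorphically to the disc $\Delta+i\eta$, which contains $\omega_*$.

## 6. Bloch waves and guided modes

Work in the interior of a patch $Q\times I$.

### Good points

Call a real point $p=(\kappa,\omega)$ *regular* if, for each of $T_\pm$, the number of distinct eigenvalues and the number of distinct real eigenvalues are constant on a real neighbourhood of $p$. These counts are subanalytic functions, so the regular points form an open dense subanalytic set.

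Near a regular point, each cluster of eigenvalues consists of a single eigenvalue $q_j=\operatorname{tr}(T\Pi_j)/\operatorname{rank}\Pi_j$, where $\Pi_j$ is its Riesz projection. This persists for complex $p$, by the identity theorem applied to $(T-q_j)^{n_\pm}\Pi_j$. So $q_j$ and $\Pi_j$ are holomorphic. An eigenvalue that is real at $p$ is real at nearby real points.

For such a real eigenvalue we claim that
$$\partial_\omega q_j\ne0,\qquad T\Pi_j=q_j\Pi_j.\tag{6.1}$$
Evaluate at $(\kappa,\omega+i\eta)$, and write $T=q_j+N$ on the range of $\Pi_j$, with $N$ nilpotent. Put $\beta=\operatorname{Re}q_j-q_j=O(\eta)$. By (3.3), $\|(\beta-N)^{-1}\|\le C/\eta$. Hence $|\beta|\ge\eta/C$, which is the first claim. Also $(1-N/\beta)^{-1}$ is bounded and has determinant one. By Cramer's rule $N/\beta$ is bounded, so $N=0$ at $\eta=0$. This proves (6.1).

Consequently $S(\kappa,\omega+i\eta)$ and $S(\kappa,\omega-i\eta)$ extend holomorphically from $\eta>0$ to families $S^{\rm out}$ and $S^{\rm in}$ near $p$. On the side $\pm$, both include the non-real eigenvalues with $\pm\operatorname{Im}q_j>0$. A real eigenvalue belongs to $S^{\rm out}$ if $\pm\partial_\omega q_j>0$, and to $S^{\rm in}$ otherwise.

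Call a regular point *good* if $A$ is bijective on both $S^{\rm out}$ and $S^{\rm in}$. The two determinants are holomorphic, and by Proposition 5(3) neither vanishes identically. So the good points form an open dense subanalytic set. After excluding finitely many $\omega$, the relatively closed set
$$\mathcal N_\omega=\{\kappa\in\operatorname{int}Q:(\kappa,\omega)\text{ is not good}\}$$
has dimension at most $d-2$.

**Lemma 8.** *Let $\varphi\in C_c^\infty(\operatorname{int}Q\setminus\mathcal N_\omega;Y)$. Then $(L-\omega M^0)w=\check\varphi$ has a solution*
$$w=w_0+\sum_j\theta_j\int_{\mathbb R}e^{i\omega\tau}g_j(\tau)\,d\tau.$$
*Here $w_0$ and $Lw_0$ are rapidly decreasing, the $g_j$ are finitely many incoming bulk packets, and $\theta_j$ is the cut-off for the side of $g_j$. The $L^2_{\rm loc}$ limit of $R^0(\omega+i\eta)\check\varphi$ has the same form, with outgoing bulk packets.*

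*Proof.* By a partition of unity, assume that $\varphi$ has small support. Use (3.2) with $f=\varphi(\kappa)$ and $\xi=(A|_{S^{\rm in}})^{-1}b\varphi(\kappa)$, multiply by $e^{i\kappa\cdot y}$, and integrate. The terms in $X$ and the non-real eigenvalues decay exponentially in $t$ and are smooth in $\kappa$. They give $w_0$.

For a real eigenvalue $q_j$, choose $\beta\in C_c^\infty(\mathbb R)$ supported near $\omega$, with $\beta(\omega)=1/2\pi$. Put
$$g_j(\tau)=\iint e^{i(q_j(\kappa,\omega')t+\kappa\cdot y-\tau\omega')}\beta(\omega')\,(B_\pm\Pi_j)(\kappa,\omega')\,c_\pm(\kappa)\,d\kappa\,d\omega'.$$
By (3.1) and (6.1), the substitution $k=(q_j,\kappa)$ shows that $g_j$ is a bulk packet with $\lambda=\omega'$. It is incoming, since $\partial_{k_1}\lambda=1/\partial_\omega q_j$. Fourier inversion in $\tau$ gives the stated formula.

For the last assertion, use $S^{\rm out}$. With this choice (3.2) is continuous in $L^2_{\rm loc}$ up to $\eta=0$. ∎

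### Guided modes

By Proposition 5(2), the multiplicity of $\omega$ as an eigenvalue of $H(\kappa)$ is $\dim\ker A|_{S(\kappa,\omega)}$. This is a subanalytic function. For fixed $\kappa$ it is positive for only countably many $\omega$, hence for finitely many.

Decompose the set where it is positive into analytic cells, on each of which the multiplicity is constant. Arrange also that the numbers of real eigenvalues of $T_\pm$, counted with multiplicity, are constant on each cell. The cells of dimension $d-1$ are disjoint graphs
$$\omega=\lambda_j(\kappa),\qquad\kappa\in O_j,\quad O_j\text{ open}.$$
If $\lambda_j$ is constant, exclude its value. Otherwise remove its critical set, which has lower dimension, from $O_j$.

The eigenvalues that lie on none of these graphs form a set of dimension at most $d-2$. After excluding finitely many more $\omega$, we have:

**(G1)** For almost every $\kappa$, all eigenvalues of $H(\kappa)$ in $\operatorname{int}I$ are among the $\lambda_j(\kappa)$.

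**(G2)** For fixed $\omega$, apart from a set of $\kappa$ of dimension at most $d-3$, the number $\omega$ is an eigenvalue of $H(\kappa)$ only if $\omega=\lambda_j(\kappa)$ for a nonconstant $\lambda_j$.

**(G3)** Locally in $O_j$, the eigenspace of $\lambda_j(\kappa)$ has a basis that is smooth in $\kappa$, with values in $e^{-\delta'|t|}L^2(Z)$ for some $\delta'>0$.

To see (G3), note that the number of real eigenvalues of $T_\pm$ is constant along the graph. So the other eigenvalues locally stay away from the real axis, and $S$ is an analytic family along the graph. The kernel of $A|_S$ has constant dimension, so it has a local analytic basis. Now apply (3.2) with $f=0$.

## 7. Uniqueness

Let $\omega\in\Omega\setminus\mathcal T$, and let $u$ be an outgoing solution of $(L-\omega M^0)u=0$. Regard $\tilde u$ as the distribution $\varphi\mapsto\langle u,\check\varphi\rangle$. Here $\varphi$ is smooth and compactly supported in $\kappa$, and exponentially decaying in $t$. We show that $\tilde u=0$ in the interior of each box $Q$. This gives $u=0$.

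**Step 1: $\tilde u$ is supported in $\mathcal N_\omega$.** Let $\varphi$ be as in Lemma 8 and take the incoming solution $w$. With the notation of (2.2),
$$\langle u,\check\varphi\rangle=\langle u,(L-\omega M^0)w_0\rangle+\sum_j\int_{\mathbb R}e^{-i\omega\tau}\langle u,e_j(\tau)\rangle\,d\tau=i\sum_j\big[e^{-i\omega\tau}\alpha_j(\tau)\big]_{-\infty}^{\infty}.$$
The limits at $-\infty$ vanish by (R). The limits at $+\infty$ vanish by (2.1), because an incoming bulk packet leaves the support of its cut-off.

**Step 2: a trace inequality.** This argument follows [AH]. Suppose that, in some open set, $\tilde u$ is supported in a closed submanifold $\mathcal S$. Let $\chi$ be a Schwartz function with $\chi(0)=1$ whose Fourier transform is supported in the unit ball. Put $u_R=\chi(y/R)1_{|t|<R}\,u$.

Then $\|u_R\|^2\le CR\|u\|_*^2$, and locally $\tilde u_R$ is supported within distance $1/R$ of $\mathcal S$. For $\varphi$ supported in the open set, the Cauchy–Schwarz inequality gives
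$$|\langle u,\check\varphi\rangle|^2=\lim_{R\to\infty}|\langle u_R,\check\varphi\rangle|^2\le C\limsup_{R\to\infty}R\int_{\operatorname{dist}(\kappa,\mathcal S)\le1/R}\|\varphi(\kappa)\|^2_{L^2(Z)}\,d\kappa.\tag{7.1}$$
If $\mathcal S$ has codimension at least two, the right side is zero, and so $\tilde u=0$ there.

**Step 3: hypersurfaces.** If $\mathcal S$ has codimension one, the right side of (7.1) is $C\int_{\mathcal S}\|\varphi\|^2dS$. For $d=2$, $dS$ is counting measure. By the Riesz representation theorem,
$$\langle u,\check\varphi\rangle=\int_{\mathcal S}\langle U(\kappa),\varphi(\kappa)\rangle\,dS,\qquad U\in L^2(\mathcal S;L^2(Z)).$$
Test with $\varphi=\psi(\kappa)P(\kappa,\omega)v$, where $\psi$ is a scalar cut-off and $v$ runs through a countable dense subset of $C_c^\infty(Z)$. This gives $P(\kappa,\omega)U(\kappa)=0$ almost everywhere on $\mathcal S$. By (G2), almost everywhere $U(\kappa)$ is either zero or an eigenfunction for a nonconstant branch with $\lambda_j(\kappa)=\omega$.

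Let $\varphi_l(\kappa)$ be a local basis for such a branch, as in (G3). Take the guided packet with amplitude $\psi\varphi_l$. By (2.2), $|\alpha(\tau)|$ is constant. So (R) gives
$$0=\alpha(0)=\int_{\mathcal S}\bar\psi\,\langle U,M^0\varphi_l\rangle\,dS$$
for every $\psi$. Thus, almost everywhere, $U(\kappa)$ is $M^0$-orthogonal to the eigenspace in which it lies. Hence $U=0$.

**Step 4.** Stratify $\mathcal N_\omega$. Steps 2 and 3 remove its strata from the support of $\tilde u$, in order of decreasing dimension. Therefore $u=0$. ∎

## 8. The far field

We must show that no energy escapes through the singular wave numbers except in guided modes. Work on a patch and put
$$W_j(\omega,\eta,\kappa)=1_{O_j}(\kappa)\frac{\eta}{(\lambda_j(\kappa)-\omega)^2+\eta^2}.$$

**Spectral measures.** For $f\in Y$, let $\mu_{\kappa,f}$ be the spectral measure of $H(\kappa)$ for the vector $(M^0)^{-1}f$. With $v=P(\kappa,\omega+i\eta)^{-1}f$,
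$$\int\frac{\eta\,d\mu_{\kappa,f}(\lambda)}{(\lambda-\omega)^2+\eta^2}=\eta\langle M^0v,v\rangle=\operatorname{Im}\langle v,f\rangle.\tag{8.1}$$
For fixed $f$ this is subanalytic in $(\omega,\eta,\kappa)$. This follows from (3.2), since the spectra of $T_\pm$ lie in $|\operatorname{Im}q|<\delta$.

Let $\mu_\kappa=\sum_l\mu_{\kappa,f_l}$, with $f_l$ from (5.3). Square (5.3), integrate in $s$, and apply Stieltjes inversion. This gives
$$\mu_{\kappa,f}\le C\|f\|_Y^2\,\mu_\kappa\quad\text{on }\operatorname{int}I.\tag{8.2}$$

Let $\nu_\kappa$ be $\mu_\kappa$ with its atoms at the points $\lambda_j(\kappa)$ removed. Let $W(\omega,\eta,\kappa)$ be the integral in (8.1) taken against $\nu_\kappa$. The mass of an atom is the limit of $\eta$ times (8.1) at that atom, so it is subanalytic. Hence $W$ is subanalytic.

The singular part of $\nu_\kappa$ in $\operatorname{int}I$ is carried by the set of $\omega$ where $W\to\infty$ as $\eta\to0$. This set is null and subanalytic, hence finite. By (G1), $\nu_\kappa$ is therefore absolutely continuous on $\operatorname{int}I$ for almost every $\kappa$. Its total mass is uniformly bounded. By dominated convergence in $\kappa$,
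$$W(\cdot,\eta,\cdot)\ \text{converges in }L^1(J\times Q)\text{ as }\eta\to0,\quad\text{for every }J\Subset\operatorname{int}I.\tag{8.3}$$

**No concentration at a fixed frequency.** Let $d_j(\kappa)=\operatorname{dist}(\kappa,\mathbb R^{d-1}\setminus O_j)$. Apply Lemma 6, in the variable $\kappa$, to $W$, the $W_j$ and the $d_j$. Exclude its finite set. At any other $\omega_*$, and for measurable $E\subset Q$, change variables and average over $J$:
$$\int_EW(\omega_*,\eta,\kappa)\,d\kappa\le C\int_J\int_{\Phi_{\omega,\eta}(E)}W(\omega,\eta,\kappa)\,d\kappa\,d\omega.$$
The domain on the right has measure at most $C|E|$. So (8.3) gives
$$\limsup_{\eta\to0}\int_EW(\omega_*,\eta,\kappa)\,d\kappa\to0\qquad\text{as }|E|\to0.\tag{8.4}$$
In the same way, using the steadiness of $d_j$ and $\int W_j\,d\omega\le\pi$,
$$\limsup_{\eta\to0}\int_{d_j<r}W_j(\omega_*,\eta,\kappa)\,d\kappa\le C\,|\{0<d_j<2r\}|\to0\qquad\text{as }r\to0.\tag{8.5}$$

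**Proof of Theorem 1(c) for $M=M^0$.** Let $u=R^0(\omega+i0)f$. Functions of $\kappa$, scalar or operator-valued, act through the Floquet transform. By a partition of unity it suffices to approximate $\psi_0u$, where $\psi_0\in C_c^\infty(\operatorname{int}Q;[0,1])$.

Choose $\psi\in C_c^\infty(\operatorname{int}Q\setminus\mathcal N_\omega;[0,1])$ and $\psi_j\in C_c^\infty(O_j;[0,1])$, with $\psi_j=0$ for constant branches. Let $E_j(\kappa)$ be the spectral projection of $H(\kappa)$ at $\lambda_j(\kappa)$. Then
$$\psi_0u=\psi_0\psi u+\sum_j\psi_0(1-\psi)\psi_jE_ju+\mathcal Ku,\qquad\mathcal K=\psi_0(1-\psi)\Big(1-\sum_j\psi_jE_j\Big).$$
By (G3), all these operators have bounded commutators with $x$, so they act continuously on $\langle x\rangle L^2$.

By Lemma 8 and (2.1), the first term is a finite sum of outgoing beams plus a rapidly decreasing function. Each term of the sum over $j$ is an outgoing guided beam, because
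$$E_jP(\kappa,z)^{-1}\tilde f=i\int_0^\infty e^{i\tau(z-\lambda_j)}E_j(M^0)^{-1}\tilde f\,d\tau.$$

It remains to make $[\mathcal Ku]_*$ small. By (8.1), (8.2) and (G1),
$$\eta\|\mathcal Ku_\eta\|^2\le C\Big(\eta+\int_{\psi\ne1}W\,d\kappa+\sum_j\int_{\psi_j\ne1}W_j\,d\kappa\Big).$$
The term $\eta$ accounts for the spectrum outside $\operatorname{int}I$. Constant branches contribute $O(\eta)$, since their values are excluded. As $\mathcal N_\omega$ is closed and null, (8.4) and (8.5) show that
$$m(\mathcal K):=\limsup_{\eta\to0}\eta^{1/2}\|\mathcal Ku_\eta\|$$
can be made arbitrarily small by the choice of $\psi$ and the $\psi_j$.

The norm of $\mathcal K$ is bounded independently of this choice. Since $[\mathcal K,x]$ is bounded,
$$\|\langle x/R\rangle^{-1}\mathcal K\langle x/R\rangle\|\le\|\mathcal K\|+O(1/R).$$
Fix $\beta>0$, take $\eta=\beta/R$, and write $\mathcal Ku=\mathcal Ku_\eta+\mathcal K(u-u_\eta)$. Using $\langle x/R\rangle^{-1}\le R\langle x\rangle^{-1}$ and (5.9), we obtain
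$$[\mathcal Ku]_*\le\beta^{-1/2}m(\mathcal K)+C\beta^{1/2},$$
with $C$ independent of $\mathcal K$ and $\beta$. Choose first $\beta$ small, and then $m(\mathcal K)$ small. ∎

## 9. Defects, and completion of the proofs

Let $M^1=M-M^0$ be supported in a ball with indicator function $\chi$. On $L^2$ of this ball put
$$\mathcal A(z)=1-z\chi R^0(z)M^1.$$
By §5, $\mathcal A$ continues holomorphically across $\Omega\setminus\mathcal T$. For $\operatorname{Im}z>0$ it has the inverse $1+z\chi R(z)M^1$, and
$$R(z)f=R^0(z)\big(f+zM^1\mathcal A(z)^{-1}\chi R^0(z)f\big).\tag{9.1}$$

We claim that $\mathcal A(\omega)$ is Fredholm of index zero for $\omega\in\Omega\setminus\mathcal T$. Suppose that $w_n\rightharpoonup0$ and $\mathcal A(\omega)w_n\to0$. Put $v_n=\omega R^0(\omega+i0)M^1w_n$. Then $v_n\rightharpoonup0$ locally, and
$$(L-\omega M)v_n=\omega M^1\mathcal A(\omega)w_n\to0.$$
By Lemma 4, $\chi v_n\to0$, and so $w_n\to0$. Thus $\mathcal A(\omega)$ is semi-Fredholm. It is a limit of invertible operators, so its index is zero.

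By the analytic Fredholm theorem, $\mathcal A^{-1}$ is meromorphic near $\Omega\setminus\mathcal T$.

By §7, a function $u$ is an outgoing solution of (1.1) if and only if
$$u=R^0(\omega+i0)(f+\omega M^1u).\tag{9.2}$$
So $u\mapsto\chi u$ is a bijection from the outgoing homogeneous solutions onto $\ker\mathcal A(\omega)$.

Let $u$ be such a solution and put $h=\omega M^1u$. The function $\langle R^0(z)h,h\rangle$ is holomorphic at $\omega$, and its value there is the real number $\omega\langle u,M^1u\rangle$. Therefore
$$\eta\|R^0(\omega+i\eta)h\|^2\le C\operatorname{Im}\langle R^0(\omega+i\eta)h,h\rangle=O(\eta).$$
It follows that $u\in L^2$. Conversely, every $L^2$ function is outgoing, since incoming packets tend weakly to zero. This proves (a).

Parts (b) and (d) follow from (9.1) and §5. Here we use that $\mathcal A(z)^{-1}\chi R^0(z)f$ differs from its limit by $O(\eta^{1/2}n_f)$. Part (c) follows from (9.2) and §8. This proves Theorem 1. ∎

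*Proof of Corollary 3.* By (2.1), $f=-(L-\omega M)(\theta_\pm u_{\rm inc})$ is a source, so Theorem 1(b) applies. If $M=M^0$, then $\tilde f$ is supported on the tangential wave numbers of $g$. The same holds for the transform of $R^0(z)f$ and of its limit. It also holds for the beams of §8, whose amplitudes at $\kappa$ are linear in $\tilde f(\kappa)$. ∎

## 10. Proof of Proposition 2

Let $\omega\ne0$ and fix a real $\kappa$. By the analytic Fredholm theorem, it suffices to find one $q\in\mathbb C$ for which $P_\pm(q,\kappa,\omega)$ is injective.

*Case 1.* By constant rank, the nonzero eigenvalues of $M_\pm^{-1}L(\xi)$ are comparable to $|\xi|$ in modulus. So for each $m\in\Gamma_\pm^*$, the polynomial $q\mapsto\det(L(m+(q,\kappa))-\omega M_\pm)$ is not identically zero. Hence only countably many $q$ are singular.

For the other cases we use Thomas's method [T]. Put $k=(r+i\sigma,\kappa)$. On $\mathbb T_\pm$, the operator $(D+k)^2$ has the symbol
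$$\varpi(\xi)=\big(\xi_1+i(\sigma-|\xi'|)\big)\big(\xi_1+i(\sigma+|\xi'|)\big),\qquad\xi=(\xi_1,\xi')\in\Gamma_\pm^*+(r,\kappa).$$
If $\gamma_\pm$ is normal to the interface, take $r=\pi/\ell_\pm$, so that $|\xi_1|\ge r$. If $d=2$, let $\sigma\to\infty$ while keeping a fixed distance from the set $\{|\xi'|:\xi'\in\Lambda^*+\kappa\}$. In both situations $|\varpi|\ge c\sigma$. Also $|\varpi|\ge\frac34|\xi|^2$ when $|\xi|\ge2\sigma$.

Hence the norm $\|\varphi\|_\sigma^2=\sum|\varpi||\hat\varphi|^2$, defined by Fourier coefficients, satisfies
$$\|\varphi\|\le C\sigma^{-1/2}\|\varphi\|_\sigma,\qquad\|\nabla\varphi\|\le C\sigma^{1/2}\|\varphi\|_\sigma.\tag{10.1}$$

*Case 2* (compare [HT]). Write a Bloch solution as $u_0=a^{-1/2}e^{ik\cdot x}\varphi$, with $\varphi\in H^1(\mathbb T_\pm)$. With $b=\nabla\log\sqrt a$, the equation becomes
$$(D+k)^2\varphi+(\nabla\cdot b+|b|^2-\omega^2\rho/a)\varphi=0.$$
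Split the continuous field $b$ into a smooth part and a part of sup norm at most $\beta$. Test the equation with the function whose Fourier coefficients are $(\varpi/|\varpi|)\hat\varphi$, and integrate by parts in the small term. By (10.1),
$$\|\varphi\|_\sigma^2\le(C_\beta\sigma^{-1}+C\beta)\|\varphi\|_\sigma^2.$$
Taking $\beta$ small and then $\sigma$ large gives $\varphi=0$.

*Case 3* (compare [Mor]). A solution satisfies $\nabla\cdot(\varepsilon E)=0$. With $b=\nabla\log\varepsilon$, we get $E\in H^1_{\rm loc}$ and
$$\Delta E=-\nabla(b\cdot E)-i\omega\operatorname{curl}(\mu H),\qquad\nabla(b\cdot E)=(b\cdot\nabla)E+(E\cdot\nabla)b+b\times\operatorname{curl}E.$$
Maxwell's equations turn the curls into terms of order zero. Multiplying $E$ by $\sqrt\varepsilon$ removes the term $(b\cdot\nabla)E$. The same applies to $H$.

Thus the periodic function $\varphi=e^{-ik\cdot x}(\sqrt\varepsilon E,\sqrt\mu H)$ satisfies $\|(D+k)^2\varphi\|\le C\|\varphi\|$, with $C$ independent of $\sigma$. Since $|\varpi|\ge c\sigma$, we get $\varphi=0$ for large $\sigma$. ∎
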